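\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness threshold and wave selection]{The delayed KPP-Fisher equation: the boundedness threshold $h=\pi$ and the basins of attraction of all traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation $u_t=u_{xx}+u(1-u(t-h,x))$ on the real line with bounded non-negative initial data. We prove that all non-trivial solutions are bounded and persistent if $h<\pi$. For $h>\pi$ some solutions grow exponentially, and the supremum of their growth rates is exactly $1-\pi/h$. This growth does not reach the invasion front. For every delay and every $c\geq2$, we find a necessary and sufficient condition for convergence to the traveling wave of speed $c$, and this condition does not involve $h$. In particular, for every delay, compactly supported data evolve into the minimal wave, with Bramson's shift $\frac32\ln t$ and an asymptotic phase.
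\end{abstract}

\maketitle

\section{Introduction: main results and applications}

Traveling waves\footnote{The profile is required to be positive and bounded, with $\phi_c(-\infty)=0$. It need not be monotone or have a limit at $+\infty$.} $u=\phi_c(x+ct)$ of the delayed KPP-Fisher (or diffusive Hutchinson) equation
\begin{equation}\label{E}
u_t(t,x)=u_{xx}(t,x)+u(t,x)(1-u(t-h,x)),\quad t>0,\ x\in\R,
\end{equation}
are known to exist for all $h>0$ and $c\geq2$ \cite{DN,HT}. By \cite{STu}, the profile $\phi_c$ is unique up to translation, satisfies $\phi_c'>0$ near $-\infty$, and can be normalized so that
\begin{equation}\label{as}
\phi_c(x)=e^{\lambda_1x}+O(e^{\lambda'x})\quad(c>2),\qquad \phi_2(x)=(|x|+O(1))e^{x},\qquad x\to-\infty.
\end{equation}
Here $\lambda_1\in(0,1]$ is the smaller root of $\lambda^2-c\lambda+1=0$, and $\lambda'>\lambda_1$. Much less is known about the initial value problem\footnote{Throughout, the initial function $u|_{[-h,0]\times\R}$ is non-negative, bounded, continuous, uniformly Lipschitz in $x$, and $u(0,\cdot)\not\equiv0$. The solution is then global, positive for $t>0$ and bounded on each strip $[-h,T]\times\R$, cf. \cite{BS}. We write $\|u(t)\|=\sup_xu(t,x)$.} for (\ref{E}), which has no comparison principle. We address two basic questions about it.

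The first one is whether solutions are bounded. Luckhaus \cite{L} proved that they are, for every delay, in the Dirichlet problem on a bounded interval. For large delays this fails in higher dimensions \cite{F,L}: Friesecke's solutions escape the negative feedback by carrying their mass along closed paths. On the line, the question was posed as an open problem by Benguria and Solar \cite{BS}.

The second question is which solutions develop into waves. For $h=0$, the theory begun in \cite{KPP} was completed by Bramson \cite{B}. For $h>0$, Benguria and Solar \cite{BS} and Solar and Trofimchuk \cite{ST} proved exponential stability of the waves with $c>c_\#(h)$, where $c_\#(h)>2$. Their initial data are asymptotic at $-\infty$ to a shifted wave (in \cite{ST} the shift may vary over $[-h,0]$). These results do not cover the minimal wave or localized initial populations. For the KPP-Fisher equation with spatially non-local competition, the logarithmic delay of the front was obtained in \cite{BHR,P}, but those proofs rely on a global bound for the solution.

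We begin with the first question.

\begin{theorem}\label{T1}
If $h<\pi$, there are constants $M\geq\mu>0$, depending only on $h$, such that each solution of (\ref{E}) satisfies
$$
\limsup_{t\to+\infty}\|u(t)\|\leq M,\qquad \liminf_{t\to+\infty}\,\min_{|x|\leq ct}u(t,x)\geq\mu\quad\mbox{for all }c\in[0,2).
$$
If $h\geq\pi$, each solution satisfies $\limsup_{t\to+\infty}t^{-1}\ln\|u(t)\|\leq1-\pi/h$.
\end{theorem}

Both the threshold $\pi$ and the rate $1-\pi/h$ are optimal. Below, $a_+=\max\{a,0\}$.

\begin{theorem}\label{T2}
Let $h>\pi$, $0<\gamma<1-\pi/h$, $L=\sqrt{2\pi h}$ and $c_0=L/h$. There are $\eps,A_0>0$ with the following property. If $A\geq A_0$, the initial function does not exceed $2A$, and
\begin{equation}\label{IC}
\left|u(s,x)-A\Big(\cos\frac{\pi(x-c_0s)}{L}\Big)_+\right|\leq\eps,\qquad s\in[-h,0],\ x\geq-3L,
\end{equation}
then, for $k=0,1,2,\dots$,
$$
u(t,c_0t+2kL)\geq e^{\gamma t}\quad(t\geq0),\qquad \lim_{t\to+\infty}u(t,c_0t+(2k-1)L)=0.
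$$
\end{theorem}

If (\ref{IC}) holds for all $x\in\R$, the conclusion holds uniformly in $k\in\mathbb Z$. Hence for $h>\pi$ there are strictly positive periodic data such that $\liminf_tu(t,x)=0$ and $\limsup_tu(t,x)=+\infty$ at every point $x$.

\begin{remark}
The number $\pi$ can be guessed as follows. A very large solution cannot occupy at time $t$ the places it occupied at time $t-h$. This idea goes back to \cite{F,L}, and Theorem \ref{T2} adapts the mechanism of \cite{F}. A pulse moving with speed $c$ thus has width at most $ch$, so it grows at a rate not exceeding
$$1-\frac{c^2}{4}-\frac{\pi^2}{c^2h^2}\leq1-\frac{\pi}{h}.$$
The main point of Theorem \ref{T1} is that no other space-time pattern does better.
\end{remark}

We turn to the second question. We say that $u$ \emph{converges to $\phi_c$ in form and in speed} if there is $\beta\in C^1$ such that $\beta'(t)\to c$ and $u(t,x-\beta(t))\to\phi_c(x)$ as $t\to+\infty$, uniformly on each half-line $(-\infty,n]$. Set $I(r)=\int_{-\infty}^{-r}u(0,x)\,dx\in[0,+\infty]$.

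\begin{theorem}\label{T3}
Let $h>0$ and $c\geq2$. A solution of (\ref{E}) converges to $\phi_c$ in form and in speed if and only if
\begin{equation}\label{B}
\lim_{r\to+\infty}\frac{\ln I(r)}{r}=-\lambda_1\quad(\mbox{when }c>2),\qquad
\limsup_{r\to+\infty}\frac{\ln I(r)}{r}\leq-1\quad(\mbox{when }c=2).
\end{equation}
\end{theorem}

These are Bramson's conditions on the initial tail for $h=0$. So neither the delay nor the values $u(s,\cdot)$, $s<0$, have any influence on the selected speed. For steep data, including all compactly supported ones, we also find the phase.

\begin{theorem}\label{T4}
Let $h>0$ and assume that
\begin{equation}\label{M}
\int_{-\infty}^0|x|e^{-x}u(0,x)\,dx<\infty.
\end{equation}
Then $J=\lim_{t\to+\infty}\int_0^\infty ye^yu(t,-2t-y)\,dy$ exists, $0<J<\infty$, and
$$
\lim_{t\to+\infty}u\Big(t,x-2t+\frac32\ln t\Big)=\phi_2(x+a_*),\qquad a_*=\ln\frac{J}{\sqrt{4\pi}},
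$$
uniformly on each half-line $(-\infty,n]$.
\end{theorem}

In view of Theorem \ref{T2}, the last two results cannot be derived from a bound on $u$. We use instead a local absorption property (Lemma \ref{Lab}) and a Liouville theorem valid for all delays (Lemma \ref{Lio}). Together they allow us to transfer Bramson's theorems from the equation without delay. The approximation of the leading edge by a Dirichlet problem is borrowed from \cite{HNRR,NRR}.

For $h<\pi$, the theorems describe an invasion from a bounded region as follows.

\begin{cor}\label{C1}
Let $h<\pi$ and let $u(0,\cdot)$ have compact support. Then $u$ is bounded, it converges to minimal waves near the two points $\pm(2t-\frac32\ln t)$, and for large $t$ it is bounded away from zero between them.
\end{cor}

It was asked in \cite{ST} whether the stability estimate for $\phi_c$ holds with a bounded weight $\min\{e^{\lambda x},1\}$. By gluing a wave to the data (\ref{IC}), we see that for $h>\pi$ even the boundedness of the perturbation fails.

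\begin{cor}
Let $h>\pi$, $c\geq2$ and $0<\gamma<1-\pi/h$. There is an initial function, equal to $\phi_c(x+cs)$ on a left half-line, such that $u$ converges to $\phi_c$ in form and in speed, while $\|u(t)\|\geq e^{\gamma t}$ for all $t\geq0$.
\end{cor}

Some questions remain open. At $h=\pi$ we only exclude exponential growth. We do not know whether compactly supported data can generate unbounded solutions when $h>\pi$. Finally, unlike \cite{BS,ST}, we give no rates of convergence.

In the proofs, $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and $C$ denotes various positive constants. The maximum principle is applied only to functions of at most exponential growth in space.

\section{Proof of Theorem \ref{T1}}

Let $B$ be the Brownian motion with generator $\partial_x^2$ and $B_0=0$. First we show that a large solution avoids its own past in a pointwise sense.

\begin{lemma}\label{Lsep}
For each $\delta\in(0,1)$ there is $A_\delta>0$ such that, if $A\geq\max\{A_\delta,\|u(0)\|\}$, then $w=e^{-t}u/A$ satisfies
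$$\min\{w(t,x),w(t+h,x)\}\leq\delta,\qquad t\geq1,\ x\in\R.$$
\end{lemma}

\begin{proof}
For $t>0$ we have $w_t=w_{xx}-u(t-h,x)w$, so that $0\leq w\leq1$. Suppose that $w(t,x)>\delta$ and set $Y_s=w(t-s,x+B_s)$, $0\leq s\leq1$. Since $w$ is subcaloric, $\E Y_s>\delta$. For $s<s'$, the Gaussian pair $(B_s,B_{s'})$ has correlation $\sqrt{s/s'}$. By Gebelein's inequality \cite{G}, the correlation between a function of $B_s$ and a function of $B_{s'}$ cannot be larger. Hence ${\rm Cov}(Y_s,Y_{s'})\leq\frac14\sqrt{s/s'}$.

Put $n=8/\delta^3$ and $X=n^{-1}\int_0^nY_{e^{-r}}\,dr$. Then
$$
\E X>\delta,\qquad {\rm Var}\,X\leq\frac1{4n^2}\int_0^n\!\!\int_0^ne^{-|r-r'|/2}\,dr\,dr'\leq\frac1n .
$$
Chebyshev's inequality gives $\PP(X\leq\delta/2)\leq\delta/2$. Moreover, $\int_0^1Y_s\,ds\geq ne^{-n}X$. Since $u\geq Aw$, the Feynman-Kac formula on the time interval $[t+h-1,t+h]$ yields
$$
w(t+h,x)\leq\E\exp\Big(-\int_0^1u(t-s,x+B_s)\,ds\Big)\leq\frac\delta2+\exp\Big(-\frac{A\delta ne^{-n}}{2}\Big).
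$$
The right-hand side is at most $\delta$ once $A$ exceeds a number depending only on $\delta$.
\end{proof}

The sharp constant comes from the next lemma.

\begin{lemma}\label{Lgeo}
Let $T\geq4h$, and let $S$ be a relatively open subset of $[0,T]\times\R$ containing no pair of points $(s,y)$, $(s+h,y)$. Then
$$\PP\big((s,B_s)\in S\mbox{ for all }s\in[0,T]\big)\leq e^{6\pi}e^{-\pi T/h}.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of all $\omega\in C[0,T]$ with $\omega(0)=0$ and with graph in $S$. If $\omega,\tilde\omega\in\Gamma$, then $\omega(s+h)-\tilde\omega(s)$ does not vanish on $[0,T-h]$. Therefore it has the sign of its initial value $\omega(h)$. By symmetry and the inner regularity of the Wiener measure, it suffices to prove that $\PP(B\in K)\leq\frac12e^{6\pi-\pi T/h}$ for each non-empty compact set $K\subset\{\omega\in\Gamma:\omega(h)>0\}$.

We have $\max_{\omega\in K}\omega(s)<\min_{\omega\in K}\omega(s+h)$ on $[0,T-h]$, and both sides are continuous. Choose a smooth function $g$ strictly between them. Then all paths in $K$ stay in the channel
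$$g(s-h)<y<g(s),\qquad h\leq s\leq T-h,$$
of width $l(s)=g(s)-g(s-h)$. Choose $s_0\in[h,2h]$ and $s_1\in[T-2h,T-h]$ so that $g(s_0)$ and $g(s_1-h)$ are the mean values of $g$ over $[h,2h]$ and $[T-3h,T-2h]$, respectively. Then
\begin{equation}\label{dr}
g(s_1-h)-g(s_0)=\frac1h\int_{2h}^{T-2h}l(s)\,ds.
\end{equation}
Let $p$ solve the heat equation in the channel for $s_0<s\leq s_1$, with zero lateral values and $p(s_0,\cdot)=G_{s_0}\leq(4\pi h)^{-1/2}$. Then $\PP(B\in K)\leq\int p(s_1,y)\,dy$. Put $\theta=\sqrt{\pi/(2h)}$ and $q=e^{\theta y}p$, so that $q_s=q_{yy}-2\theta q_y+\theta^2q$. By Poincar\'e's inequality, the $L^2$-norm of $q$ over the cross-section satisfies
$$
\frac{d}{ds}\|q\|_2\leq\Big(\theta^2-\frac{\pi^2}{l(s)^2}\Big)\|q\|_2,\qquad \|q(s_0)\|_2\leq\frac{e^{\theta g(s_0)}}{\sqrt{8\pi h\theta}}.
$$
By the Cauchy-Schwarz inequality, $\int p(s_1,y)\,dy\leq(2\theta)^{-1/2}e^{-\theta g(s_1-h)}\|q(s_1)\|_2$. Together with (\ref{dr}), this gives
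$$
\PP(B\in K)\leq\frac1{\sqrt8\,\pi}\exp\left(\theta^2T-\int_{2h}^{T-2h}\Big(\frac{\theta l(s)}{h}+\frac{\pi^2}{l(s)^2}\Big)ds\right).
$$
The integrand is minimal when $l=\sqrt{2\pi h}$, where it equals $3\pi/(2h)$. Thus the exponent is at most $6\pi-\pi T/h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $T\geq4h$, $\delta=e^{-\pi T/h}$, $A=\max\{A_\delta,\|u(0)\|\}$ and $x\in\R$. By Lemma \ref{Lsep}, the set $S=\{(s,y)\in[0,T]\times\R:w(T+1-s,x+y)>\delta\}$ satisfies the hypothesis of Lemma \ref{Lgeo}. The process $w(T+1-s,x+B_s)$, $0\leq s\leq T$, is a submartingale with values in $[0,1]$. Stopping it when $(s,B_s)$ leaves $S$, we get $w(T+1,x)\leq\delta+e^{6\pi}\delta$. The same applies to the time shifts of $u$, so that
\begin{equation}\label{it}
\|u(t+T+1)\|\leq\varrho\max\{\|u(t)\|,A_\delta\},\quad t\geq0,\qquad \varrho=(1+e^{6\pi})e^{1+(1-\pi/h)T}.
\end{equation}
If $h\geq\pi$, iteration gives $\limsup t^{-1}\ln\|u(t)\|\leq(T+1)^{-1}\ln\varrho$, and we let $T\to\infty$. If $h<\pi$, we fix $T$ with $\varrho\leq1/2$. Then (\ref{it}) shows that $u\leq M:=A_\delta$ for all large $t$.

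It remains to prove persistence for $h<\pi$. Interior estimates give $|u_x|\leq D$ for large $t$, where $D\geq M$ depends only on $M$. If $a=u(t-h,x)$, then $u(t-h,y)\geq a/2$ for $|y-x|\leq a/(2D)$, and $a/(2D)<1$. Consequently,
$$
u(t,x)\geq e^{-Mh}\,(G_h*u(t-h,\cdot))(x)\geq\mu a^2,\qquad \mu:=e^{-Mh}G_h(1)/(2D).
$$
Hence, for all large $t$,
\begin{equation}\label{sub}
u_t\geq u_{xx}+u\big(1-\sqrt{u/\mu}\big).
\end{equation}
By \cite{AW}, the non-trivial solutions of the corresponding KPP equation with values in $[0,\mu]$ tend to $\mu$ uniformly on $|x|\leq ct$, for each $c<2$. A comparison finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The function $v(t,\xi)=u(t,\xi+c_0t)$ solves
$$v_t=v_{\xi\xi}+c_0v_\xi+v\,(1-v(t-h,\xi+L)).$$
Since $c_0^2/4+\pi^2/L^2=\pi/h$, we can choose $\eps\in(0,L/8)$ such that
\begin{equation}\label{ep}
\gamma+2\eps+\frac{c_0^2}{4}+\frac{\pi^2}{(L-4\eps)^2}\leq1.
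\end{equation}
Put $\nu=\gamma/4$, $r(t)=L/2-2\eps+\eps e^{-\nu(t+h)}$, $a=\frac12e^{-c_0L/4}\sin(\pi\eps/L)$ and
$$
\underline v(t,\eta)=aAe^{\gamma t-c_0\eta/2}\cos\frac{\pi\eta}{2r(t)},\qquad|\eta|\leq r(t).
$$
We claim that, if $A$ is large, then for all $t\geq-h$ and $k\geq0$,
\begin{align}
v(t,2kL+\eta)&\geq\underline v(t,\eta),&&|\eta|\leq r(t),\label{lo}\\
v(t,(2k-1)L+\eta)&\leq2\eps,&&|\eta|\leq r(t+h).\label{up}
\end{align}
For $t\in[-h,0]$ this follows from (\ref{IC}). Assume the claim for $t\leq nh$, where $n\geq0$. We extend it to $t\leq(n+1)h$.

At the points $(t,2kL+\eta)$ with $0\leq t\leq(n+1)h$ and $|\eta|\leq r(t)$, the delayed term is at most $2\eps$, by (\ref{up}) with $k+1$ in place of $k$. Since $r$ decreases, $\underline v_t\leq\gamma\underline v$. Thus (\ref{ep}) gives $\underline v_t\leq\underline v_{\eta\eta}+c_0\underline v_\eta+(1-2\eps)\underline v$. As $\underline v$ vanishes for $|\eta|=r(t)$, the maximum principle yields (\ref{lo}).

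To extend (\ref{up}), fix $t_*\in(nh,(n+1)h]$ and $\xi_*=(2k-1)L+\eta_*$ with $|\eta_*|\leq r(t_*+h)$. Set
$$
d=\tfrac12\big(r(t_*)-r(t_*+h)\big)=b_1e^{-\nu t_*},\quad t_0=(t_*-h)_+,\quad \Pi=[t_0,t_*]\times[\xi_*-d,\xi_*+d].
$$
Here and below, the constants $b_j>0$ do not depend on $A,n,k,t_*,\eta_*$. If $(t,\xi)\in\Pi$, then $\xi+L=2kL+\eta$ with $|\eta|\leq r(t-h)-d$. The cosine in $\underline v(t-h,\eta)$ is then at least $2d/L$, so (\ref{lo}) implies
$$v(t-h,\xi+L)\geq Q:=b_2Ae^{3\nu t_*},\qquad(t,\xi)\in\Pi.$$
Therefore $w=e^{-t}v\leq2A$ satisfies $w_t\leq w_{\xi\xi}+c_0w_\xi-Qw$ in $\Pi$. On the bottom of $\Pi$ we have $w\leq w_0$, where $w_0=\eps$ if $t_*\leq h$, and $w_0=2A$ otherwise. For $Q\geq c_0^2$, the function
$$w_0e^{-Q(t-t_0)}+2A\,\frac{\cosh(\sqrt Q(\xi-\xi_*)/2)}{\cosh(\sqrt Qd/2)}$$
is a supersolution which dominates $w$ on the parabolic boundary of $\Pi$. Hence
\begin{equation}\label{gap}
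v(t_*,\xi_*)\leq w_0e^{t_*-Q\min\{t_*,h\}}+4A\exp\big(t_*-b_3\sqrt A\,e^{\nu t_*/2}\big).
\end{equation}
For large $A$, each of the two terms is at most $\eps$, uniformly in $t_*>0$. This proves the claim. The theorem now follows from (\ref{lo}) with $aA\geq1$ and from (\ref{gap}), whose right-hand side tends to $0$ as $t_*\to+\infty$. \qed

\section{Proof of Theorem \ref{T3}}

From now on we replace $x$ with $-x$, also in (\ref{B}) and (\ref{M}), so that the fronts move to the right. We write $\varphi(\eta)=\phi_c(-\eta)$, $u_0=u(0,\cdot)$, $I(r)=\int_r^\infty u_0$ and $\sigma=c-2\lambda_1=\sqrt{c^2-4}$. Since the delayed term is non-negative and bounded on strips, for each $t>0$ we have
\begin{equation}\label{lin}
C_t^{-1}\,G_t*u_0\leq u(t,\cdot)\leq\ell(t,\cdot):=e^t\,G_t*u_0.
\end{equation}
We need three lemmas. The first one is proved in the Appendix.

\begin{lemma}\label{Lio}
Let $v\geq0$, $v\not\equiv0$, be a classical solution on $\R^2$ of
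\begin{equation}\label{mv}
v_t=v_{\eta\eta}+cv_\eta+v\,(1-v(t-h,\eta+ch)).
\end{equation}
{\rm(a)} If $c>2$ and $|v(t,\eta)-\varphi(\eta-a)|\leq Ce^{-\lambda\eta}$ on $\R^2$ for some $a\in\R$ and $\lambda\in(\lambda_1,1)$, then $v\equiv\varphi(\cdot-a)$.

\noindent{\rm(b)} If $c=2$ and $v\leq C(1+\eta_+)e^{-\eta}$ on $\R^2$, then $v\equiv\varphi(\cdot-a)$ for some $a\in\R$.
\end{lemma}

\begin{lemma}\label{Lt}
Let $m\in C^1$, $m'(t)\to c\geq2$, and let $w\geq0$ solve $w_t=w_{xx}+(1-V)w$ with $V\geq0$. Suppose that $w(t,m(t)+\eta)$ is bounded for $\eta\geq0$ and large $t$, and that $V(t,m(t)+\eta)\to0$ as $\min\{t,\eta\}\to+\infty$. Then, for each $\lambda\in(0,\lambda_1)$, we have $w(t,m(t)+\eta)\leq C_\lambda e^{-\lambda\eta}$ for $\eta\geq0$ and large $t$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ and $c'>c$ with $1-\eps-\lambda^2>\lambda(c'-2\lambda)$. There is $R>0$ such that, for large $t$, $V\leq\eps$ in $\{(t+s,x):s\geq0,\ x\geq m(t)+R+c's\}$. Using the Dirichlet heat kernel of this region to bound $w(t+s,m(t)+R+c's+1)$ from below, we get
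$$
C\geq e^{(1-\eps)s}\int_0^\infty G_s(c's+1-y)\,(1-e^{-y/s})\,w(t,m(t)+R+y)\,dy .
$$
For $r\geq1$ and $s=r/(c'-2\lambda)$, this gives
$$\int_r^{r+1}w(t,m(t)+R+y)\,dy\leq C\sqrt s\,e^{-(1-\eps-\lambda^2)s}\leq Ce^{-\lambda r}.$$
Since $e^{-t}w$ is subcaloric, $w(t,x)\leq C\int_{t-1}^t\int_{x-1}^{x+1}w$, and the lemma follows.
\end{proof}

When $c=2$ we use the function $W(t,y)=e^yu(t,y+2t)$. It solves
\begin{equation}\label{W}
W_t=W_{yy}-VW,\qquad V(t,y)=e^{-y-2h}\,W(t-h,y+2h).
\end{equation}
The next lemma replaces the missing bound on $u$. It says that $u<1$ wherever $W$ is almost maximal relative to its recent past.

\begin{lemma}\label{Lab}
There is $\kappa=\kappa(h)\in(0,1)$ such that $W(t,y)<e^y$ whenever $t\geq h+1$ and
\begin{equation}\label{sl}
W(t-s,y+\zeta)\leq W(t,y)\,e^{\kappa(1+|\zeta|)},\qquad s\in[0,h+1],\ \zeta\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are solutions $W_n$ and points $(t_n,y_n)$ satisfying (\ref{sl}) with $\kappa_n\to0$ and $W_n(t_n,y_n)\geq e^{y_n}$. Set $w_n(s,\zeta)=W_n(t_n-s,y_n+\zeta)/W_n(t_n,y_n)$ and $e_n(\zeta)=e^{\kappa_n(1+|\zeta|)}$. Since $W_n$ is subcaloric, $\int G_sw_n(s,\cdot)\geq1$. Therefore
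$$\int G_s\,|e_n-w_n(s,\cdot)|\leq\int G_se_n-1\to0$$
uniformly in $s\in(0,h+1]$. Along a subsequence, $w_n\to1$ almost everywhere in $(0,h+1)\times\R$. On the other hand, Duhamel's formula for (\ref{W}) gives
$$
\int_0^1\!\!\int G_s(\zeta)\,e^{-\zeta-2h}\,w_n(s+h,\zeta+2h)\,w_n(s,\zeta)\,d\zeta\,ds\leq\int G_1w_n(1,\cdot)-1\to0.
$$
This contradicts Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Necessity.} Lemma \ref{Lt} applies to $w=u$ and $m=\beta$. Using it at one large time together with (\ref{lin}), we find that $\int e^{\lambda x}u_0\,dx<\infty$ for all $\lambda\in(0,\lambda_1)$. Hence $\limsup r^{-1}\ln I(r)\leq-\lambda_1$, which settles the case $c=2$.

Let $c>2$, take a small $\eps>0$ and put $r_\pm=(\sigma\pm2\eps)t$. For $t\geq1$ and all real $\lambda$ we have $G_t(x)\leq e^{\lambda^2t-\lambda x}$. With $\lambda=\lambda_1+\theta$, this gives
$$e^tG_t(\beta(t)-y)\leq e^{(\theta^2-\sigma\theta)t+o(t)}e^{(\lambda_1+\theta)y}.$$
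We use this in (\ref{lin}) with $\theta=\eps$ for $y<r_-$, with $\theta=-\eps$ for $y>r_+$, and with $\theta=0$ in between. We obtain
$$\varphi(0)+o(1)=u(t,\beta(t))\leq e^{-\eps^2t+o(t)}+e^{\lambda_1r_++o(t)}I(r_-).$$
Thus $\liminf r^{-1}\ln I(r)\geq-\lambda_1(\sigma+2\eps)/(\sigma-2\eps)$, and we let $\eps\to0$.

\medskip
\noindent\emph{Sufficiency: an auxiliary front.} Assume (\ref{B}). By (\ref{lin}), this condition is inherited by $u(t,\cdot)$ for each $t>0$, and so is (\ref{M}) when it holds. Moving the origin of time to $h+1$, we may therefore assume that $u_0>0$ and that $u(s,x)=O(e^{-\lambda x})$ for each $\lambda\in(0,\lambda_1)$, uniformly in $s\in[-h,0]$.

Fix a smooth concave function $f$ on $[0,1]$ with $f(z)=z$ on $[0,\frac12]$ and $f(1)=0$, and consider
\begin{equation}\label{KPP}
z_t=z_{xx}+f(z).
\end{equation}
Let $\psi$ be its decreasing wave of speed $c$ with $\psi(0)=\frac12$. For $\eta\geq0$ and some $a_0>0$, we have $\psi=a_0e^{-\lambda_1\eta}+O(e^{-\eta})$ if $c>2$, and $\psi=(\frac12+a_0\eta)e^{-\eta}$ if $c=2$. We use the following results of Bramson \cite{B}.

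\begin{quote}
Let $0\leq z(0,\cdot)\leq1$ equal $1$ near $-\infty$. If $z(0,\cdot)$ satisfies (\ref{B}), then $z(t,m(t)+\cdot)\to\psi$ uniformly on $\R$ for some function $m$. If it satisfies (\ref{M}), then $c=2$ and $m(t)=2t-\frac32\ln t+O(1)$.
\end{quote}

\noindent(Bramson writes (\ref{B}) in an equivalent form, with integrals over $[r,(1+\delta)r]$.) By parabolic estimates and the implicit function theorem, for large $t$ we may take as $m(t)$ the only point where $z(t,\cdot)=\frac12$. Then $m$ is smooth and $m'\to c$. We choose $z(0,x)=1$ for $x<0$ and $z(0,x)=\min\{u_0(x),1\}$ for $x\geq0$. Note that Lemma \ref{Lt} applies to $z$.

Below, $\eta=x-m(t)$. By a \emph{limit solution} we mean a limit in $C^{1,2}_{loc}(\R^2)$ of the functions $u(t_n+t,m(t_n)+ct+\eta)$, where $t_n\to+\infty$. It solves (\ref{mv}). By interior estimates, each locally bounded sequence of this form has a convergent subsequence.

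\medskip
\noindent\emph{Sufficiency for $c>2$.} Fix $\lambda\in(\lambda_1,\min\{1,2\lambda_1,\lambda'\})$, and put $E=e^{-\lambda\eta}$ and $\mathcal L=\partial_t-\partial_x^2-1$. For some $\delta>0$ and all large $t$, we have $\mathcal LE=(\lambda m'-\lambda^2-1)E\geq\delta E$. Next,
$$\mathcal L(\ell-z)=z-f(z),\qquad\mathcal L(\ell-u)=u(t,x)\,u(t-h,x).$$
Both right-hand sides are $O(e^{-\lambda x})$ on bounded time intervals, because $\lambda/2<\lambda_1$. So $|\ell-z|+|\ell-u|=O(E)$ at each fixed time.

For large $t$, the function $z-f(z)$ vanishes when $\eta\geq0$, so that $0\leq z-f(z)\leq E$. The maximum principle gives $|\ell-z|\leq CE$. By Lemma \ref{Lt}, it follows that $u\leq\ell\leq Ce^{-\lambda\eta/2}$ for $\eta\geq0$. Hence $\mathcal L(\ell-u)\leq CE$ in this region, and the maximum principle gives $0\leq\ell-u\leq CE$ there. For $\eta\leq0$ the same estimate follows from $\ell\leq1+CE$.

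Thus $|u-z|\leq CE$ on $\R$ for large $t$. In view of (\ref{as}), each limit solution satisfies the hypothesis of Lemma \ref{Lio}(a) with $e^{\lambda_1a}=a_0$. Therefore $u(t,m(t)+a+\cdot)\to\varphi$ locally uniformly. The bound $u\leq Ce^{-\lambda\eta/2}$ makes the convergence uniform on right half-lines.

\medskip
\noindent\emph{Sufficiency for $c=2$.} Put $y=x-2t$, $b(t)=m(t)-2t$ and $Z(t,y)=e^yz(t,y+2t)$. Then $\eta=y-b(t)$, $b'\to0$, and $Z$ is caloric for $\eta>0$ and large $t$. For $\eta\geq0$,
\begin{equation}\label{Z}
e^{-b(t)}Z(t,b(t)+\eta)\to\tfrac12+a_0\eta,\qquad e^{-b(t)}Z(t,b(t)+\eta)\leq C_\eps e^{\eps\eta}.
\end{equation}
The convergence is locally uniform, and the inequality holds for each $\eps>0$ and large $t$, by Lemma \ref{Lt}.

\emph{Step 1: upper bound.} Let $R=1/\kappa$ and
$$\Psi(t,y)=Z\big(t+1,\max\{y,b(t)\}+R\big).$$
For large $t$, $\Psi$ is caloric in $y>b(t)$, and $\Psi=e^{b(t)}(\frac12+a_0R+o(1))$ in $y\leq b(t)$. Observe that $\frac12+a_0\eta\leq(\frac12+a_0R)e^{\kappa(\eta-R)_+}$. Hence (\ref{Z}) with $\eps=\kappa/2$ gives, for large $t$ and all $\eta\geq0$,
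$$Z(t,b(t)+\eta)\leq e^{b(t)+\kappa/2}\,(\tfrac12+a_0R)\,e^{\kappa(\eta-R)_+}.$$
Since $b'\to0$, it follows that, for some large $t_0$, the function $\Psi$ satisfies inequality (\ref{sl}) at all points with $t\geq t_0$ and $y\leq b(t)$.

We have $u_0\leq Cz(0,\cdot)$, $z(t,\cdot)\geq G_t*z(0,\cdot)$, and $G_t\leq CG_{t+1}(\cdot+R+2)$ for $t\in[t_0-h-1,t_0]$. So, by (\ref{lin}), there is $K$ such that $W\leq K\Psi/2$ on $[t_0-h-1,t_0]\times\R$. We also take $K$ so large that $K\Psi(t,b(t))\geq e^{b(t)}$ for $t\geq t_0$.

As long as $W\leq K\Psi$ in $y\leq b(t)$, the maximum principle extends this inequality to $y>b(t)$. Suppose that $W$ reaches $K\Psi$ in $y\leq b(t)$. Since $W\to0$ as $y\to-\infty$, locally uniformly in $t$, there is a first such point $(t_1,y_1)$. Then $W\leq K\Psi$ on $[t_0-h-1,t_1]\times\R$, so $W$ satisfies (\ref{sl}) at $(t_1,y_1)$. But $W(t_1,y_1)\geq e^{b(t_1)}\geq e^{y_1}$, contrary to Lemma \ref{Lab}.

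Hence $W\leq K\Psi$ for all $t\geq t_0$. By (\ref{Z}), every limit solution satisfies $v\leq C(1+\eta_+)e^{-\eta}$ with the same $C$. Moreover, for large $t$,
\begin{equation}\label{ub}
W(t,b(t)+\eta)\leq Ce^{b(t)+\eta_+/6},\qquad V(t,b(t)+\eta)\leq Ce^{-\eta+\eta_+/6},\qquad\eta\in\R.
\end{equation}

\emph{Step 2: lower bound.} Now put $E=e^{b(t)-\eta/2}$. By (\ref{Z}) and (\ref{ub}), there are $C_1,\eta_0>0$ such that, for $\eta\geq\eta_0$ and large $t$,
$$VZ\leq C_1E,\qquad V\leq\tfrac1{16},\qquad E_t-E_{yy}=(\tfrac32b'-\tfrac14)E\leq-\tfrac18E.$$
Let $z^*$ solve (\ref{KPP}) with $z^*(0,x)=\min\{1,e^{-5(x+x_0)/4}\}$, and let $Z^*=e^yz^*(t,y+2t)\leq e^y$. Comparison of $z(0,\cdot)$ with a step function gives $m(t)\geq2t-\frac32\ln t-C$. Thus, by Bramson's theorem, we can fix $x_0$ so large that $z^*\leq\frac12$ for $\eta\geq0$ and large $t$. Then $Z^*$ is caloric there. Take $R'$ with $a_0R'/2>\frac12+a_0\eta_0+16C_1$ and set
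$$\underline W(t,y)=Z(t,y)-\tfrac12Z(t,y+R')+16C_1E-\tfrac18e^{-R'}Z^*(t,y).$$
There is $t_2$ such that, for $t\geq t_2$, we have $\underline W_t-\underline W_{yy}+V\underline W\leq0$ in $\eta>\eta_0$, and $\underline W<0$ on $\eta=\eta_0$.

At $t=t_2$ and for large $y$, we have $Z^*\geq C^{-1}e^{-y/4}$, so that $\underline W\leq Z$. Also, since $u_0>0$, for large $x$,
$$z(t_2,x)\leq e^{t_2}\,G_{t_2}*(u_0+\mathbf 1_{(-\infty,0)})(x)\leq C\,G_{t_2}*u_0(x)\leq Cu(t_2,x).$$
As $W>0$, it follows that $\underline W\leq CW$ for $t=t_2$ and $\eta\geq\eta_0$. By the maximum principle this persists for $t\geq t_2$. By (\ref{Z}), $\liminf e^{-b(t)}\underline W(t,b(t)+R')\geq\frac18$. Consequently, $\liminf u(t,m(t)+R')>0$.

\emph{Step 3: convergence.} By Lemma \ref{Lio}(b), every limit solution is of the form $\varphi(\cdot-a)$. Step 1 and (\ref{as}) bound $a$ from above, and Step 2 bounds it from below, say $|a|\leq a_1$. Fix $\eta_1$ such that $\varphi'<0$ on $[\eta_1-a_1-1,+\infty)$. For large $t$, define $a(t)\in[-a_1-1,a_1+1]$ by
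$$\varphi(\eta_1-a(t))=u(t,m(t)+\eta_1).$$
Then $a\in C^1$, and $a'\to0$ because all limit solutions are stationary. With $\beta=m+a$ we obtain $\beta'\to2$ and $u(t,\beta(t)+\cdot)\to\varphi$ locally uniformly. By (\ref{ub}), the convergence is uniform on right half-lines.
\end{proof}

\section{Proof of Theorem \ref{T4}}

We return to the original origin of time. Condition (\ref{M}) implies (\ref{B}) with $c=2$, and Bramson's theorem gives $b(t)=-\frac32\ln t+O(1)$. We may therefore redefine $b(t)=-\frac32\ln t$ and $m(t)=2t+b(t)$. Estimates (\ref{ub}) remain valid, and each limit solution still equals $\varphi(\cdot-a)$ for some $a\in\R$. It suffices to show that $J$ exists and that always $e^a=J/\sqrt{4\pi}$.

By (\ref{ub}), we have $W\leq Ct^{-5/4}e^{y/6}$ and $V\leq Ct^{-5/4}e^{-5y/6}$ for $y\geq-1$ and large $t$. Let $\chi(y)$ be a smooth function equal to $0$ for $y\leq0$ and to $1$ for $y\geq1$. By (\ref{W}) and the interior gradient estimate, there is $t_0$ such that
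$$(\chi W)_t-(\chi W)_{yy}=F,\qquad|F(t,y)|\leq Ct^{-5/4}e^{-y/2},\qquad t\geq t_0,\ y\geq0.$$
In addition, $\int_0^\infty yW(t_0,y)\,dy<\infty$ by (\ref{M}) and (\ref{lin}).

Let $S_t$ be the Dirichlet heat semigroup on $(0,+\infty)$, and put $D_t(y)=yG_t(y)/t$. The kernel of $S_t$ is $G_t(y-\zeta)-G_t(y+\zeta)\leq Cy/t$. From this formula, $S_t$ preserves the first moment, $S_sD_t=D_{t+s}$, and
$$
\sqrt t\,\|S_tg\|_1\leq\int_0^\infty y|g|\,dy,\qquad \sqrt t\,\Big\|S_tg-D_t\int_0^\infty yg\,dy\Big\|_1\to0
$$
whenever $yg$ is integrable. Here $\|\cdot\|_1$ is the norm of $L^1(0,+\infty)$. In Duhamel's formula
$$\chi W(t)=S_{t-t_0}(\chi W(t_0))+\int_{t_0}^tS_{t-s}F(s)\,ds,$$
the part $s>t/2$ has norm $O(t^{-3/4})$, and dominated convergence applies to the rest. We conclude that
\begin{equation}\label{dip}
\|W(t,\cdot)-JD_t\|_1=o(t^{-1/2}),
\end{equation}
where
$$J=\int_0^\infty y\chi W(t_0,y)\,dy+\int_{t_0}^\infty\!\!\int_0^\infty yF\,dy\,ds=\lim_{t\to+\infty}\int_0^\infty yW(t,y)\,dy.$$

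Next, for large $T$, consider $w(t,\eta)=T^{3/2}W(t,b(T)+\eta)$ on $[T/2,T]\times[0,+\infty)$. By (\ref{ub}), $w\leq Ce^{\eta/6}$ and $|w_t-w_{\eta\eta}|\leq Ce^{-\eta/2}$, with $C$ independent of $T$. Comparison with multiples of $2-e^{-\eta/2}$ gives
$$|w(T,\cdot)-S_{T/2}w(T/2,\cdot)|\leq C.$$
Furthermore, (\ref{dip}) implies $\|w(T/2,\cdot)-JT^{3/2}D_{T/2}\|_1=o(T)$. Indeed, the interval $0<\eta<|b(T)|$ contributes $O(T^{1/4})$, and shifting $D_{T/2}$ by $b(T)$ contributes $O(T^{1/2}\ln T)$. Using the bound on the kernel of $S_{T/2}$, we obtain
$$\big|e^\eta u(T,m(T)+\eta)-JT^{3/2}D_T(\eta)\big|\leq C+o(1)\eta,\qquad\eta\geq0.$$
Hence each limit solution satisfies $|e^\eta\varphi(\eta-a)-J\eta/\sqrt{4\pi}|\leq C$ for $\eta\geq0$. Letting $\eta\to+\infty$ and using (\ref{as}), we get $e^a=J/\sqrt{4\pi}$. In particular, $J>0$. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Apply Theorem \ref{T1} to $u$, and Theorem \ref{T4} to $u(t,\pm x)$. For large $t_0$, the solution $u$ exceeds some constant $\eps\in(0,\mu)$ on the parabolic boundary of $\{t\geq t_0,\ |x|\leq2t-\frac32\ln t\}$. By (\ref{sub}) and the comparison principle, $u\geq\eps$ in this region.
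\end{proof}

\section*{Appendix}

We prove Lemma \ref{Lio}. The idea is to apply a weighted comparison argument, related to the one used for two wave profiles in \cite{STu}, to the upper and lower envelopes of $v$ in time. The function $U=e^{\lambda_1\eta}v$ solves
\begin{equation}\label{U}\tag{A.1}
U_t=U_{\eta\eta}+\sigma U_\eta-k(\eta)\,U\,U(t-h,\eta+ch),\qquad k(\eta)=e^{-\lambda_1(\eta+ch)}.
\end{equation}
First we find a stationary solution $\Phi$ with $|U-\Phi|\leq Ce^{-\delta\eta}$ on $\R^2$. In case (a), we take $\Phi=e^{\lambda_1\eta}\varphi(\eta-a)$ and $\delta=\lambda-\lambda_1\in(0,\sigma)$.

In case (b), $\sigma=0$ and we take $\delta=0$. The last term of (\ref{U}) is $O(e^{-\eta/2})$ for $\eta\geq0$. So the heat equation on $\R\times(0,+\infty)$ with this source and with the boundary values $U(t,0)$ has a bounded solution, multiples of $2-e^{-\eta/2}$ being barriers. Subtracting it from $U$ and reflecting oddly, we get a caloric function on $\R^2$ bounded by $C(1+|\eta|)$. By the derivative estimates, it equals $\alpha\eta$ for some constant $\alpha\geq0$. We take $\Phi=e^\eta\varphi(\eta-\ln\alpha)$ if $\alpha>0$, and $\Phi=0$ if $\alpha=0$.

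Let $\Omega$ consist of $\Phi$ and the closure in $C^{1,2}_{loc}(\R^2)$ of the time shifts of $U$. It is a compact, shift-invariant set of solutions of (\ref{U}). Define the locally Lipschitz functions
$$P(\eta)=\max_{\tilde U\in\Omega}\tilde U(0,\eta),\qquad Q(\eta)=\min_{\tilde U\in\Omega}\tilde U(0,\eta),\qquad H=P-Q.$$
Then $0\leq H\leq Ce^{-\delta\eta}$. We have to show that $H=0$. Write $P^+=P(\cdot+ch)$, and similarly for $Q$ and $H$.

If $\tilde U$ realizes $P(\eta_0)$, then $\tilde U_t(0,\eta_0)=0$. So $p=\tilde U(0,\cdot)$ touches $P$ from below at $\eta_0$, and $p''+\sigma p'\geq kPQ^+\geq0$ there. Likewise, some $q\in C^2$ touches $Q$ from above at $\eta_0$, with $q''+\sigma q'\leq kQP^+$ there. Consequently,
\begin{equation}\label{H}\tag{A.2}
P''+\sigma P'\geq0,\qquad H''+\sigma H'\geq kH(P^+-P)+kP(H-H^+)
\end{equation}
in the sense of lower support functions. By the Schwarz convexity criterion in the variable $s=\int_0^\eta e^{-\sigma r}dr$, these inequalities also hold in the sense of distributions. In particular, $P$ is a convex function of $s$. Since $P=o(|s|)$ as $s\to-\infty$, it is non-decreasing.

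\emph{Case} (a). Since $H\leq P$ is bounded near $-\infty$, the function $He^{\delta\eta/2}$ vanishes at $\pm\infty$. If $H\not\equiv0$, this function attains a positive maximum at some $\eta_0$. There $H^+\leq H$, so the support function $j=p-q$ satisfies $j''+\sigma j'\geq0$ at $\eta_0$. But $j$ also touches $H(\eta_0)e^{-\delta(\eta-\eta_0)/2}$ from below at $\eta_0$. Hence $j''+\sigma j'\leq(\delta^2/4-\sigma\delta/2)H(\eta_0)<0$ there, a contradiction.

\emph{Case} (b). By (\ref{H}), the right derivative $H'$ exists everywhere. Since $H$ is bounded, $\liminf_{\eta\to+\infty}H'\leq0$. Integrating (\ref{H}), we get
$$H'(\eta)\leq\int_\eta^\infty kP\,(H^+-H)_+\,dr,$$
where $kP$ is integrable at $+\infty$. Thus $N(\eta)=\sup_{r\geq\eta}(H'(r))_+$ is finite and satisfies $N(\eta)\leq2h\int_\eta^\infty kPN\,dr$. Gronwall's lemma gives $N=0$, so $H$ is non-increasing. Now (\ref{H}) shows that $H$ is convex. Being bounded, it is constant, and then (\ref{H}) gives $H(P^+-P)\equiv0$.

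If $H>0$, it follows that $P$ is a positive constant. Some element of $\Omega$ then attains its global maximum $P$ at $t=0$. By the strong maximum principle, it equals $P$ for all $t\leq0$, which is incompatible with (\ref{U}). Hence $H=0$ and $U=\Phi$. Finally, $\alpha>0$ because $v\not\equiv0$. \qed

\end{document}
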